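\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\V}{\mathfrak{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\LR}{L(\mathbb{R})}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Col}{\operatorname{Col}}

\begin{document}

\title{Ultrafilters Definable from a Generic Ultrafilter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that when a generic ultrafilter $\U$ is added to the Solovay model, every ultrafilter on $\N$ in the extension is an iterated sum of $\U$. This proves a conjecture of Blass. It follows that the existence of a non-principal ultrafilter does not imply the existence of an idempotent one, either in higher-order arithmetic or in ZF$+$DC.
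\end{abstract}

\maketitle

\section{Introduction}
Applications of ultrafilters to combinatorics usually require an ultrafilter with some additional property, such as being idempotent or consisting of sets of positive density. Towsner \cite{towsner} showed, by forcing with countable filter bases, that a non-principal ultrafilter can be added conservatively to several theories of second-order arithmetic, and asked about these better ultrafilters. Kreuzer \cite{kreuzer} and Montalb\'an and Shore \cite{ms} proved conservation theorems for idempotent ultrafilters, by building idempotence into the construction from the start.

This leaves open whether a better ultrafilter can be \emph{obtained from} an ordinary one. There is one obvious way to get new ultrafilters out of $\U$: given ultrafilters $p_0,p_1,\ldots$ on $\N$, form the limit
\[\lim_{a\to\U}p_a=\{S\subseteq\N\mid\{a\mid S\in p_a\}\in\U\}.\]
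Starting with the principal ultrafilters and repeating this operation transfinitely gives the \emph{iterated limits} of $\U$.

The natural place to ask whether there is any other way is $\LR[\U]$, where $\LR$ is the Solovay model and $\U$ is generic for $\mathcal{P}(\N)/\mathrm{fin}$. This model contains everything that can be explicitly constructed from $\U$, reals, and ordinals, and it has been studied extensively \cite{hmw,dt,lz}. A conjecture of Blass (see \cite{fns}) says that its non-principal ultrafilters on $\N$ all arise from $\U$ by iterating sums and Rudin--Keisler images. Raghavan and Todorcevic \cite{rt} proved the analogous classification for ultrafilters Tukey reducible to $\U$. Fern\'andez-Bret\'on, Navarro-Castillo, and Soria-Rojas \cite{fns} showed that no ultrafilter in the conjectured class is idempotent. Assuming the conjecture, this answers a question of Di Nasso and Tachtsis \cite{dnt}: whether, in ZF, the existence of a non-principal ultrafilter on $\N$ implies the existence of an idempotent one.

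We prove the conjecture (Theorem \ref{main}): every ultrafilter on $\N$ in $\LR[\U]$ is an iterated limit of $\U$. The negative answer to the question of Di Nasso and Tachtsis therefore needs only the consistency of an inaccessible cardinal. We also determine exactly which notions of largeness support an ultrafilter in $\LR[\U]$ (Theorem \ref{criterion}).

The proof treats an ultrafilter as a homomorphism $\theta:\Gamma^\N\to\Gamma$, where $\Gamma$ is a finite non-abelian simple group. We write an arbitrary $x\in\Gamma^\N$ as $y_1y_2^{-1}y_3y_4^{-1}$, where each $y_j$ is random over a fixed inner model, and find a single condition forcing each $\theta(y_j)$ to be given by a fixed measurable function. Several of the ingredients are borrowed. Lemma \ref{balance} is due to Larson and Zapletal \cite{lz}. Extending an ultrafilter to a random extension by taking limits of measures goes back to Solovay and Kunen (see \cite{kunen}). Lemma \ref{junta} is the argument behind Gowers' theorem on quasirandom groups \cite{gowers}, and the use of four factors is as in Bogolyubov's lemma. Recovering a homomorphism from its values at random points is familiar from linearity testing \cite{blr} and from lifting theorems for Borel homomorphisms \cite{kr}.

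\section{Iterated Limits}
It will be useful to code each iterated limit by a real.

\begin{definition}
A \emph{front} is a family $\B$ of finite subsets of $\N$ such that every infinite subset of $\N$ has exactly one initial segment in $\B$. We allow $\B=\{\emptyset\}$, and write $\B|B=\{s\in\B\mid s\subseteq B\}$.

Let $\U$ be a non-principal ultrafilter and $f:\B\to\N$. The initial segments of members of $\B$ form a well-founded tree, and we assign an ultrafilter $p_s$ to each node by recursion:
\begin{enumerate}
  \item If $s\in\B$ then $p_s$ is the principal ultrafilter at $f(s)$,
  \item Otherwise $p_s=\lim_{a\to\U}p_{s\cup\{a\}}$, where $a$ ranges over numbers above $s$.
\end{enumerate}
We write $f(\U^\B)$ for $p_\emptyset$, and call it an \emph{iterated limit} of $\U$.
\end{definition}

Given a sequence of pairs $(\B_a,f_a)$, let $\B$ consist of the sets $\{a\}\cup s$ where $s\in\B_a$ lies above $a$, and let $f(\{a\}\cup s)=f_a(s)$. Then for every non-principal $\U$,
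\begin{equation}\label{concat}
f(\U^\B)=\lim_{a\to\U}f_a(\U^{\B_a}).
\end{equation}
So, given countable choice, this is the class described in the introduction.

\begin{lemma}[ZF]\label{fronts}
If $B\in\U$ then $f[\B|B]\in f(\U^\B)$. Conversely, every $S\in f(\U^\B)$ contains $f[\B|B]$ for some infinite $B$.
\end{lemma}
\begin{proof}
For the first claim, induction on the tree shows that $f[\B|B]\in p_s$ for every node $s\subseteq B$. For the second, choose $b_0<b_1<\cdots$ so that $S\in p_s$ for every node $s\subseteq\{b_0,\ldots,b_n\}$. At each step this only requires the next element to belong to finitely many members of $\U$, and we take the least such element.
\end{proof}

The \emph{sum} of ultrafilters $p_a$ along $\U$ is the ultrafilter on $\N\times\N$ consisting of those $S$ with $\{a\mid\{n\mid (a,n)\in S\}\in p_a\}\in\U$. The \emph{iterated sums} of $\U$ form the least class which contains the principal ultrafilters and is closed under isomorphism and sums along $\U$. Recall that a non-principal $\U$ is \emph{Ramsey} iff for any sets $Y_a\in\U$ there is an $A\in\U$ such that $b\in Y_a$ whenever $a<b$ are in $A$.

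\begin{lemma}[ZF$+$DC]\label{sums}
If $\U$ is Ramsey then every iterated limit of $\U$ is an iterated sum of $\U$.
\end{lemma}
\begin{proof}
By induction, let $p=\lim_{a\to\U}p_a$ where each $p_a$ is an iterated sum. We may assume $p_a\neq p$ for all $a$, and choose $S_a\in p_a\setminus p$. There is an $A\in\U$ such that $S_a\notin p_b$ whenever $a<b$ are in $A$. For $b\in A$, the sets $S_b\setminus\bigcup_{a\in A,a<b}S_a$ are pairwise disjoint and belong to the respective $p_b$. So $p$ is isomorphic to the sum of the $p_a$.
\end{proof}

\section{Forcing}
Let $\kappa$ be inaccessible in a model $V$ of ZFC, and let $W$ be a generic extension of $V$ by the L\'evy collapse $\Col(\omega,{<}\kappa)$. The \emph{Solovay model} is $\LR$ as computed in $W$. Call $N\subseteq W$ \emph{small} if it is a generic extension of $V$ by a partial order of size less than $\kappa$. We use the following facts from \cite{solovay}.
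\begin{itemize}
  \item Every real of $W$ belongs to a small model.
  \item If $N$ is small then $\kappa$ is inaccessible in $N$ and $W$ is a $\Col(\omega,{<}\kappa)$-extension of $N$. In particular, sets of size less than $\kappa$ in $N$ are countable in $W$.
  \item A statement about elements of a small model $N$ holds in $W$ iff it is forced over $N$ by the trivial condition of $\Col(\omega,{<}\kappa)$.
\end{itemize}

\begin{definition}
A \emph{condition} is an infinite $A\subseteq\N$, and conditions are ordered by inclusion modulo finite sets, $\subseteq^*$. We write $\Vdash$ for the resulting forcing relation over $\LR$, and $\U$ for the generic filter. We say $A$ \emph{diagonalizes} a family of sets if $A\subseteq^*S$ for every $S$ in the family.
\end{definition}

Every countable filter base of infinite sets is diagonalized by a condition, so this is equivalent to forcing with countable filter bases, as in \cite{towsner}. It is countably closed. Hence it adds no reals, and $\LR[\U]$ is a model of ZF$+$DC in which $\U$ is a Ramsey ultrafilter.

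Until the end of Section \ref{classification}, fix a name $\dot\V\in\LR$ and a condition $A_0$ forcing that $\dot\V$ is an ultrafilter on $\N$. The name is definable in $W$ from ordinals and a real. Fix a small model $M$ containing this real and $A_0$, and, in $M$, a non-principal ultrafilter $u$ with $A_0\in u$.

Let $\Gamma$ be the alternating group on five letters, and let $\theta(x)$ name the limit of $x\in\Gamma^\N$ along $\dot\V$. Then $A_0$ forces that $\theta:\Gamma^\N\to\Gamma$ is a homomorphism.

The first lemma is a case of the analysis of balanced conditions in \cite{lz}; we include the proof.

\begin{lemma}\label{balance}
Let $N\supseteq M$ be small, let $y\in\Gamma^\N\cap N$, and let $v\in N$ be, in $N$, an ultrafilter extending $u$. Then there is a $\gamma\in\Gamma$ such that every condition diagonalizing $v$ forces $\theta(y)=\gamma$.
\end{lemma}
\begin{proof}
Otherwise there are $B_0,B_1$ diagonalizing $v$, and $\gamma_0\neq\gamma_1$, with $B_j\Vdash\theta(y)=\gamma_j$. So $N$ contains partial orders $\mathbb{Q}_j$ of size less than $\kappa$ and names $\dot B_j$ such that $\mathbb{Q}_j$ forces ``$\dot B_j$ is infinite and diagonalizes $v$, and after the collapse $\dot B_j\Vdash\theta(y)=\gamma_j$''.

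For $q\in\mathbb{Q}_j$, consider the set of $n$ such that some extension of $q$ forces $n\in\dot B_j$. This set is in $N$ and $q$ forces it to contain $\dot B_j$, so it belongs to $v$. Any two such sets therefore have infinite intersection. It follows that $\mathbb{Q}_0\times\mathbb{Q}_1$ forces $\dot B_0\cap\dot B_1$ to be infinite. Taking a generic for the product in $W$, we obtain compatible conditions forcing different values of $\theta(y)$, a contradiction.
\end{proof}

We write $\val(y,v)$ for this $\gamma$. By the third fact above, it is defined in $N$ by a formula which does not depend on $N$.

Next we enlarge $\N$ by adding formal limits along $u$.

\begin{definition}
Working in $M$, define increasing sets $I_\alpha$ for $\alpha<\omega_1$. Let $I_0=\N$, and take unions at limit stages. Form $I_{\alpha+1}$ by adding to $I_\alpha$ a new point $\lambda(\xi)$ for each class $\xi\in I_\alpha^\N/u$ which is represented neither by a constant sequence nor by a sequence from a single $I_\beta$ with $\beta<\alpha$.

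Let $I=\bigcup_\alpha I_\alpha$ and $I^*=I^\N/u=\bigcup_\alpha I_\alpha^\N/u$. We identify $I$ with the set of constant classes, and put $\lambda(i)=i$ for $i\in I$. Thus $\lambda:I^*\to I$ is a retraction. We write $[i_a]$ for the class of a sequence $(i_a)_{a\in\N}$.
\end{definition}

Both $I$ and $I^*$ are countable in $W$. Using \eqref{concat}, define in $M$ a pair $(\B_i,f_i)$ for each $i\in I$, so that the iterated limits $p_i=f_i(\U^{\B_i})$ satisfy:
\begin{itemize}
  \item If $n\in\N$ then $p_n$ is principal at $n$,
  \item If $i\in I_{\alpha+1}\setminus I_\alpha$ then $p_i=\lim_{a\to\U}p_{i_a}$, for a chosen sequence $(i_a)$ in $I_\alpha$ with $i=\lambda[i_a]$.
\end{itemize}
Our goal is to show that, for some $i$, every condition diagonalizing $u$ forces $\dot\V=p_i$.

\begin{definition}
Let $z\in\Gamma^I\cap W$. A condition $A$ \emph{settles} $z$ if $A$ diagonalizes $u$ and, for every sequence $(i_a)\in I^\N\cap M$,
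\[z(i_a)=z(\lambda[i_a])\quad\text{for all but finitely many }a\in A.\]
\end{definition}

\begin{lemma}\label{settle}
Let $A$ diagonalize $u$ and let $x\in\Gamma^\N\cap W$. Then some $A'\subseteq^*A$ settles some $z\in\Gamma^I$ extending $x$. Any such $A'$ forces, for each $i\in I$, that the limit of $x$ along $p_i$ is $z(i)$.
\end{lemma}
\begin{proof}
We define $z\res I_\alpha$, along with a $\subseteq^*$-decreasing sequence of conditions, by recursion on $\alpha<\omega_1^M$. Given $z\res I_\alpha$, shrink the current condition so that $z(i_a)$ is eventually constant on it for each of the countably many sequences $(i_a)\in I_\alpha^\N\cap M$. When $\lambda[i_a]$ is a new point, let $z(\lambda[i_a])$ be this constant. The choice of representative does not matter, since equivalent sequences in $M$ agree on all but finitely many elements of $A$. As $\omega_1^M$ is countable in $W$, we may take lower bounds at limit stages and at the end.

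The second claim follows by induction on the stage at which $i$ was added.
\end{proof}

\section{Ultrafilters in Random Extensions}
We will choose, for each $y\in\Gamma^I$ which is random over $M$, an ultrafilter $v_y$ of $M[y]$. The choice has to be made so that the ultrafilters belonging to four suitably correlated points can be diagonalized simultaneously.

Consider the compact groups
\[X=\Gamma^I,\qquad K=\Gamma^{I^*},\qquad D=\{d\in K\mid d\res I=1\},\]
each with its Haar probability measure. The map $\iota(y)=y\circ\lambda$ is a homomorphism from $X$ to $K$, and $D$ is normal in $K$. The map $(y,d)\mapsto\iota(y)d$ is a measure preserving homeomorphism from $X\times D$ to $K$, and $(\iota(y)d)\res I=y$. When $f$ is a function on $K$, we write $f(y,d)$ for $f(\iota(y)d)$.

All measurable sets and functions will be Baire measurable, and so depend on countably many coordinates. Those coded in $M$ are reinterpreted in $W$ as usual; this preserves integrals and almost everywhere statements.

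Through Lemma \ref{retraction} we work in $M$. Let $\BB$ be the measure algebra of $X$. We identify $\BB$ with the subalgebra of constant sequences in $\BB^\N$.

\begin{definition}
The \emph{profile} of $F=(F_a)\in\BB^\N$ is the function $f:K\to[0,1]$ such that, for all distinct $[i^1_a],\ldots,[i^n_a]\in I^*$ and all $h:\Gamma^n\to\mathbb{R}$,
\[\int_K f(k)\,h\bigl(k([i^1_a]),\ldots,k([i^n_a])\bigr)\,dk=\lim_{a\to u}\int_{F_a}h\bigl(y(i^1_a),\ldots,y(i^n_a)\bigr)\,dy.\]
\end{definition}

The coordinates $i^1_a,\ldots,i^n_a$ are distinct for $u$-most $a$, so the right side is a positive functional dominated by the Haar measure of $K$. The profile therefore exists, and is unique up to a null set. Profiles are additive on disjoint elements of $\BB^\N$. If $b\in\BB$ then the profile of $b\wedge F$ is $1_b(y)f(y,d)$: this is immediate for cylinder sets $b$, and follows in general by approximation in measure.

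\begin{lemma}\label{retraction}
There is a Boolean homomorphism $\rho:\BB^\N\to\BB$ such that:
\begin{enumerate}
  \item $\rho(b)=b$ for $b\in\BB$,
  \item $\rho(F)=0$ whenever $\{a\mid F_a=0\}\in u$, and
  \item If $F^1,F^2$ have profiles $f^1,f^2$ then, for almost every pair $(y_1,y_2)$ in $\rho(F^1)\times\rho(F^2)$,
  \[\int_D f^1(y_1,d)f^2(y_2,d)\,dd>0.\]
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a non-zero multiplicative linear functional $\chi$ on $L^\infty(D)$. If $F$ has profile $f$ then
\[b\mapsto\chi\Bigl(d\mapsto\int_b f(y,d)\,dy\Bigr)\]
is a finitely additive measure on $\BB$ dominated by Haar measure. It is therefore countably additive, and has a density $TF:X\to[0,1]$. The map $T$ is additive on disjoint elements, $T1=1$, and $T(b\wedge F)=1_b\,TF$ for $b\in\BB$.

So $\mathcal{N}=\{F\mid TF=0\}$ is an ideal, and $\BB$ embeds in $\BB^\N/\mathcal{N}$. By Sikorski's theorem, a homomorphism from a subalgebra into a complete Boolean algebra extends to the whole algebra. Hence the identity on $\BB$ extends to a homomorphism $\BB^\N/\mathcal{N}\to\BB$. Let $\rho$ be its composition with the quotient map. Then (1) and (2) hold. Moreover, if $b=\{y\mid TF(y)=0\}$ then $b\wedge F\in\mathcal{N}$, so $b\wedge\rho(F)=0$. That is, $TF>0$ almost everywhere on $\rho(F)$.

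For (3), we claim that every $h\in L^1(X^2)$ satisfies
\begin{multline*}
\chi\Bigl(d\mapsto\iint h(y_1,y_2)f^1(y_1,d)f^2(y_2,d)\,dy_1\,dy_2\Bigr)\\
=\iint h(y_1,y_2)\,TF^1(y_1)\,TF^2(y_2)\,dy_1\,dy_2.
\end{multline*}
For the indicator function of a rectangle this holds because $\chi$ is multiplicative. Both sides are linear in $h$ and bounded by $\|h\|_1$, so the claim follows. Now let $h$ be the indicator function of the set where the integral in (3) vanishes. The left side is $0$ by Fubini's theorem, so this set meets $\rho(F^1)\times\rho(F^2)$ in a null set.
\end{proof}

We return to $W$. A point $y\in X$ is \emph{random} if it avoids every null set coded in $M$. Almost every point is random, and a random point determines a $\BB$-generic filter over $M$, so $M[y]$ is small. Every subset of $\N$ in $M[y]$ has the form $F(y)=\{a\mid y\in F_a\}$ for some $F\in\BB^\N\cap M$.

\begin{definition}
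For random $y$, let $v_y=\{F(y)\mid F\in\BB^\N\cap M\text{ and }y\in\rho(F)\}$.
\end{definition}

If $F(y)=F'(y)$ then $y$ belongs to the element $b=\bigwedge_a(F_a\leftrightarrow F'_a)$ of $\BB$. Since $b\wedge F=b\wedge F'$, we have $y\in\rho(F)$ iff $y\in\rho(F')$. So $v_y$ is an element of $M[y]$ which is an ultrafilter there, and it extends $u$ by Lemma \ref{retraction}(2).

\begin{definition}
For $z\in X$, let $m_z$ be the probability measure on
\[\{(y_1,y_2,y_3,y_4)\in X^4\mid y_1y_2^{-1}y_3y_4^{-1}=z\}\]
under which $y_1,y_2,y_3$ are independent and Haar distributed. (The same is then true of any three of the coordinates.) Let
\[Q(f^1,f^2,f^3,f^4;z)=\int f^1(y_1)f^2(y_2)f^3(y_3)f^4(y_4)\,dm_z.\]
We use the same notation in $K$ and in the other powers of $\Gamma$.
\end{definition}

The next lemma is the reason for using a non-abelian group. It says that, up to a small error, $Q$ only sees a bounded number of coordinates. We write $E(f\mid J)$ for the result of averaging $f$ over the coordinates outside $J$.

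\begin{lemma}\label{junta}
Let $f$ be a measurable function from a power of $\Gamma$ to $[0,1]$, and let $\delta>0$. There is a set $J$ of at most $\delta^{-2}$ coordinates with the following property. If $J'\supseteq J$, and $f$ is one of the four arguments of $Q$, the others being bounded by $1$, then replacing $f$ with $E(f\mid J')$ changes $Q$ by at most $\delta$, for every $z$.
\end{lemma}
\begin{proof}
An irreducible unitary representation $\pi$ of a power of $\Gamma$ is a tensor product of non-trivial irreducible representations of $\Gamma$, indexed by a finite set $S(\pi)$ of coordinates. Since $\Gamma$ has no non-trivial one-dimensional representation, $\dim\pi\geq2^{|S(\pi)|}\geq|S(\pi)|$. Write $\pi(f)=\int f(y)\pi(y)\,dy$. By Plancherel's theorem,
\[\sum_\pi\dim\pi\cdot\|\pi(f)\|_{HS}^2=\|f\|_2^2\leq1.\]
Let $J$ be the union of the sets $S(\pi)$ for which the operator norm of $\pi(f)$ exceeds $\delta$. Then $|J|\leq\delta^{-2}$.

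Let $h=f-E(f\mid J')$. We have $\pi(h)=0$ if $S(\pi)\subseteq J'$, and $\pi(h)=\pi(f)$ otherwise, so $\|\pi(h)\|\leq\delta$ for every $\pi$. Write $\check h(y)=h(y^{-1})$. By Plancherel's theorem again, convolution with $h$ or $\check h$, on either side, has norm at most $\delta$ on $L^2$. The lemma now follows from
\[|Q(f^1,f^2,f^3,f^4;z)|=|(f^1*\check f^2*f^3*\check f^4)(z)|\leq\|f^1*\check f^2\|_2\,\|f^3*\check f^4\|_2.\qedhere\]
\end{proof}

The set $J$ is determined by the matrices $\pi(f)$. So when $f$ is coded in $M$, the set $J$ can be computed in $M$, and it works for every $z\in W$.

\begin{lemma}\label{counting}
Suppose $A$ settles $z$, and $F^1,\ldots,F^4\in\BB^\N\cap M$ have profiles $f^1,\ldots,f^4$. Then
\[\lim_{a\in A,\,a\to\infty}Q(1_{F^1_a},\ldots,1_{F^4_a};z)=Q(f^1,\ldots,f^4;\iota(z)).\]
\end{lemma}
\begin{proof}
Fix a rational $\delta>0$. In $M$, apply Lemma \ref{junta} to each $f^j$ and each $1_{F^j_a}$. The sets obtained for the $1_{F^j_a}$ have bounded size, so they can be listed by finitely many sequences indexed by $a$. Hence there is a finite set $J^*=\{[i^1_a],\ldots,[i^n_a]\}\subseteq I^*$, listed without repetition, such that:
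\begin{itemize}
  \item $J^*$ contains the sets obtained for the $f^j$, and
  \item For $u$-most $a$, the set $J_a=\{i^1_a,\ldots,i^n_a\}$ has $n$ elements and contains the sets obtained for the $1_{F^j_a}$.
\end{itemize}
Since $A$ diagonalizes $u$, the second statement holds for all large $a\in A$.

Replace $1_{F^j_a}$ with $E(1_{F^j_a}\mid J_a)$ and $f^j$ with $E(f^j\mid J^*)$. This changes each of the two values of $Q$ by at most $4\delta$, and both can now be computed in the finite group $\Gamma^n$. By the definition of the profile, $E(1_{F^j_a}\mid J_a)$, as a function on $\Gamma^n$, converges to $E(f^j\mid J^*)$ along $u$. This sequence of functions is in $M$, so it also converges along $A$. Since $A$ settles $z$, for all large $a\in A$ and all $l\leq n$ we have
\[z(i^l_a)=z(\lambda[i^l_a])=\iota(z)([i^l_a]).\]
So the modified values of $Q$ converge as required. As $\delta$ was arbitrary, so do the original ones.
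\end{proof}

\begin{theorem}\label{amalgam}
Suppose $A$ settles $z$. Then for $m_z$-almost every $(y_1,\ldots,y_4)$, each $y_j$ is random and there is a condition $B\subseteq A$ diagonalizing all four ultrafilters $v_{y_j}$.
\end{theorem}
\begin{proof}
Each $y_j$ is Haar distributed, and so is almost surely random. Fix $F^1,\ldots,F^4\in\BB^\N\cap M$, with profiles $f^1,\ldots,f^4$. We will show that for $m_z$-almost every $\vec y\in\prod_j\rho(F^j)$, the set $A\cap\bigcap_jF^j(y_j)$ is infinite. This suffices, since there are only countably many choices of the $F^j$, and a countable family of sets whose finite intersections are infinite can be diagonalized.

Given $\vec y$, define functions on $D$ by
\[h(e)=\int_Df^1(y_1,ed)f^2(y_2,d)\,dd,\qquad h'(e)=\int_Df^3(y_3,ed)f^4(y_4,d)\,dd.\]
Let $t=\iota(y_2^{-1}y_3)$, and put
\[g(\vec y)=\int_Dh(e)\,h'(t^{-1}e^{-1}t)\,de.\]
The functions $h,h'$ are non-negative, and they are continuous because they are convolutions of bounded functions. The pairs $(y_1,y_2)$ and $(y_3,y_4)$ are each Haar distributed in $X^2$. So by Lemma \ref{retraction}(3), for almost every $\vec y\in\prod_j\rho(F^j)$ both $h$ and $h'$ are positive at the identity, and therefore $g(\vec y)>0$.

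Suppose that $y_1y_2^{-1}y_3y_4^{-1}=z$ and $k_j=\iota(y_j)d_j$, and let $e=d_1d_2^{-1}$. Then
\[k_1k_2^{-1}k_3k_4^{-1}=\iota(y_1)\,e\,t\,d_3d_4^{-1}\,\iota(y_4)^{-1},\]
which equals $\iota(z)$ exactly when $d_3d_4^{-1}=t^{-1}e^{-1}t$. Consequently, when $\vec k$ has distribution $m_{\iota(z)}$, the tuple $\vec y$ has distribution $m_z$, and given $\vec y$ the elements $e,d_2,d_4$ are independent and Haar distributed in $D$. So for cylinder sets $b_1,\ldots,b_4\subseteq X$,
\[Q(1_{b_1}f^1,\ldots,1_{b_4}f^4;\iota(z))=\int_{b_1\times\cdots\times b_4}g\,dm_z.\]

Let $g_a(\vec y)=\prod_j1_{F^j_a}(y_j)$. Applying Lemma \ref{counting} to the sequences $b_j\wedge F^j$ gives
\[\lim_{a\in A,\,a\to\infty}\int_Cg_a\,dm_z=\int_Cg\,dm_z\]
for $C=b_1\times\cdots\times b_4$. All the functions are bounded by $1$, so the same holds for every measurable $C$. For each $n$, apply this to the set of $\vec y$ such that $g_a(\vec y)=0$ for all $a\in A$ above $n$. We see that $g$ vanishes almost everywhere on this set. So at almost every point where $g>0$, there are infinitely many $a\in A$ with $g_a(\vec y)=1$, as required.
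\end{proof}

\section{The Classification}\label{classification}
For random $y$, the element $\val(y\res\N,v_y)$ of $\Gamma$ is uniformly definable in $M[y]$. The Boolean values of its possible outcomes partition $X$, so there is a measurable $\varphi:X\to\Gamma$, coded in $M$, such that
\[\varphi(y)=\val(y\res\N,v_y)\quad\text{for every random }y.\]

\begin{lemma}\label{identity}
Suppose $A$ settles $z$ and $A\Vdash\theta(z\res\N)=\gamma$. Then for $m_z$-almost every $\vec y$,
\[\varphi(y_1)\varphi(y_2)^{-1}\varphi(y_3)\varphi(y_4)^{-1}=\gamma.\]
\end{lemma}
\begin{proof}
Let $\vec y$ and $B\subseteq A$ be as in Theorem \ref{amalgam}. By Lemma \ref{balance}, $B$ forces $\theta(y_j\res\N)=\varphi(y_j)$ for each $j$. It also forces that $\theta$ is a homomorphism and that $\theta(z\res\N)=\gamma$. Since $y_1y_2^{-1}y_3y_4^{-1}=z$, the equation follows.
\end{proof}

\begin{lemma}\label{coordinate}
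There is an $i\in I$ such that whenever $A$ settles $z$, we have $A\Vdash\theta(z\res\N)=z(i)$.
\end{lemma}
\begin{proof}
Any condition diagonalizing $u$ settles the constant functions. Applying Lemma \ref{identity} with $z=1$, we find that for almost every $(t,y,y')\in X^3$,
\[\varphi(ty)\varphi(y)^{-1}=\varphi(ty')\varphi(y')^{-1}.\]
So for almost every $t$ there is a $\psi(t)\in\Gamma$ such that $\varphi(ty)=\psi(t)\varphi(y)$ for almost every $y$. The $t$ for which such a $\psi(t)$ exists form a subgroup, on which $\psi$ is a homomorphism. This subgroup has full measure, so it is all of $X$. Translation is continuous in measure, so when $t$ is close to the identity, $\varphi(ty)=\varphi(y)$ on a set of positive measure, and hence $\psi(t)=1$. Thus $\psi:X\to\Gamma$ is a continuous homomorphism.

We have $\varphi(y)\varphi(y')^{-1}=\psi(yy'^{-1})$ for almost every pair $(y,y')$. So in the situation of Lemma \ref{identity}, for almost every $\vec y$,
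\[\gamma=\psi(y_1y_2^{-1})\,\psi(y_3y_4^{-1})=\psi(z).\]
If $A$ settles $z$ then this applies to every condition below $A$ which decides $\theta(z\res\N)$, and so $A\Vdash\theta(z\res\N)=\psi(z)$.

In particular, $\psi$ sends each constant function to its value, and so is surjective. Being continuous, it depends on only finitely many coordinates. The images under $\psi$ of the corresponding copies of $\Gamma$ are normal subgroups which commute with one another and generate $\Gamma$. Since $\Gamma$ is simple and non-abelian, exactly one of them is non-trivial. So $\psi(z)$ depends on a single coordinate $z(i)$, and considering the constant functions again, $\psi(z)=z(i)$.
\end{proof}

\begin{theorem}\label{main}
Let $\LR$ be the Solovay model and let $\U$ be $\mathcal{P}(\N)/\mathrm{fin}$-generic over it. Then in $\LR[\U]$, every ultrafilter on $\N$ has the form $f(\U^\B)$ for some front $\B$ and some $f:\B\to\N$. In particular, every ultrafilter on $\N$ is an iterated sum of $\U$.
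\end{theorem}
\begin{proof}
Let $i$ be given by Lemma \ref{coordinate}, and let $A$ diagonalize $u$, so $A\subseteq^*A_0$. For any $x\in\Gamma^\N$, Lemmata \ref{settle} and \ref{coordinate} show that densely many conditions below $A$ force $x$ to have the same limit along $\dot\V$ as along $p_i$. The forcing adds no reals, so, taking $x$ to be two-valued, $A\Vdash\dot\V=p_i=f_i(\U^{\B_i})$. Since $\dot\V$ and $A_0$ were arbitrary, the first claim follows by genericity. The second follows by Lemma \ref{sums}.
\end{proof}

With large cardinals, this becomes a statement about all Ramsey ultrafilters.

\begin{corollary}[ZFC]
If there is a supercompact cardinal and $\U$ is any Ramsey ultrafilter, then every ultrafilter on $\N$ in $\LR[\U]$ is an iterated sum of $\U$.
\end{corollary}
\begin{proof}
Under this hypothesis, $\LR$ is elementarily equivalent to the Solovay model \cite{sw}, and, by a theorem of Todorcevic, every Ramsey ultrafilter is $\mathcal{P}(\N)/\mathrm{fin}$-generic over $\LR$ (see \cite{farah}). The assertion that the conclusion of Theorem \ref{main} is forced is a single sentence about $\LR$.
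\end{proof}

\section{Which Better Ultrafilters Can Be Defined}
The first strengthening considered in \cite{towsner} asks that every member of the ultrafilter belong to a given family $\mathfrak{P}$ of large sets. Theorem \ref{main} reduces the question of whether such an ultrafilter can be obtained from an ordinary one to a combinatorial property of $\mathfrak{P}$.

\begin{definition}
An upward closed family $\mathfrak{P}\subseteq\mathcal{P}(\N)$ is \emph{witnessed by a front} if there are a front $\B$ and an $f:\B\to\N$ such that $f[\B|B]\in\mathfrak{P}$ for every infinite $B$.
\end{definition}

For example, the family of sets which contain all sums of two distinct elements of some infinite set is witnessed by $\B=[\N]^2$ and $f(\{a,b\})=a+b$.

\begin{theorem}\label{criterion}
Let $\mathfrak{P}\subseteq\mathcal{P}(\N)$ be upward closed.
\begin{enumerate}
  \item (ZF) If $\mathfrak{P}$ is witnessed by a front and there is a non-principal ultrafilter on $\N$, then there is an ultrafilter contained in $\mathfrak{P}$.
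  \item If $\mathfrak{P}$ belongs to the Solovay model and is not witnessed by a front, then no ultrafilter in $\LR[\U]$ is contained in $\mathfrak{P}$.
\end{enumerate}
\end{theorem}
\begin{proof}
\begin{enumerate}
  \item By Lemma \ref{fronts}, $f(\U^\B)\subseteq\mathfrak{P}$ for any non-principal $\U$.
  \item Otherwise, by Theorem \ref{main}, some condition $A$ forces $f(\U^\B)\subseteq\mathfrak{P}$ for particular $\B$ and $f$. Each infinite $B\subseteq A$ forces $f[\B|B]\in f(\U^\B)$, so $f[\B|B]\in\mathfrak{P}$. Transferring $\B|A$ and $f$ to $\N$ by the increasing enumeration of $A$ gives a witness.\qedhere
\end{enumerate}
\end{proof}

To apply the classification to the standard examples, we use a familiar property of sums of $P$-points (compare \cite{baumgartner,brendle}).

\begin{lemma}[ZF$+$DC]\label{closure}
Let $\U$ be Ramsey, let $p$ be an iterated limit of $\U$, and let $g$ map $\N$ into a compact metric space. Then there is an $S\in p$ such that $g[S]$ has countable closure.
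\end{lemma}
\begin{proof}
This is trivial for principal $p$, so by induction let $p=\lim_{a\to\U}p_a$. Let $w_a$ be the limit of $g$ along $p_a$. Since $\U$ is Ramsey, there is an $A\in\U$ along which $w_a$ converges to a point $w$. Choose $S_a\in p_a$ so that the closure of $g[S_a]$ is countable and lies within $2^{-a}$ of $w_a$. Then $S=\bigcup_{a\in A}S_a$ belongs to $p$, and the closure of $g[S]$ is contained in the union of these closures together with $w$.
\end{proof}

Recall that an \emph{IP set} is a set containing all finite sums of distinct terms of an infinite increasing sequence. An ultrafilter $p$ is \emph{idempotent} if $\{n\mid S-n\in p\}\in p$ for every $S\in p$. By the Galvin--Glazer argument, which uses no choice, every member of a non-principal idempotent is an IP set.

\begin{theorem}\label{noidem}
In $\LR[\U]$, every ultrafilter on $\N$ has a member which is not an IP set and has upper Banach density $0$. In particular, there is no non-principal idempotent ultrafilter, and no ultrafilter consisting of piecewise syndetic sets.
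\end{theorem}
\begin{proof}
By Theorem \ref{main} and Lemma \ref{closure}, every ultrafilter has a member whose closure in the $2$-adic integers is countable.

A set of upper Banach density $\delta>0$ meets at least $\delta2^n$ residue classes modulo $2^n$ for every $n$. Its closure therefore has Haar measure at least $\delta$, and is uncountable. This includes the piecewise syndetic sets.

Given a sequence generating an IP set, the pigeonhole principle lets us pass to sums of successive disjoint blocks of terms so that the $2$-adic valuations are strictly increasing. The infinite subsums of the new sequence converge to distinct points in the closure of the set, so this closure is uncountable as well.
\end{proof}

The statement about idempotents also follows by combining Theorem \ref{main} with \cite{fns}.

\begin{corollary}
If ZFC is consistent with an inaccessible cardinal, then ZF$+$DC$+$``there is a Ramsey ultrafilter on $\N$'' does not prove that there is a non-principal idempotent ultrafilter on $\N$.
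\end{corollary}

The same model gives the corresponding separations in reverse mathematics. Its full type structure over $\N$ satisfies comprehension at all finite types, together with Kreuzer's axiom $(\mathcal{U})$ asserting that a non-principal ultrafilter exists, while his axiom $(\mathcal{U}_{\mathrm{idem}})$ \cite{kreuzer} fails. Similarly, the structure $(\N,\mathcal{P}(\N),\U)$ satisfies Towsner's axioms $\exists\U$ and comprehension for all formulas involving $\U$, and no such formula, even with parameters, defines a non-principal idempotent ultrafilter in it.

It is natural to ask whether the hierarchy continues above the idempotents. Our construction of $v_y$ produces only an ultrafilter, and adapting the proof to a generic idempotent would require it to preserve more structure.

\begin{question}
Over ZF$+$DC, does the existence of a non-principal idempotent ultrafilter on $\N$ imply the existence of one all of whose members are piecewise syndetic?
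\end{question}

The proof also depends on the fact that an ultrafilter induces a homomorphism on a compact group. It is not clear what should replace this for a finitely additive measure.

\begin{question}
In $\LR[\U]$, is every finitely additive probability measure on $\mathcal{P}(\N)$ obtained from finitely supported ones by iterating limits along $\U$?
\end{question}

\end{document}
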